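\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bd}{\boldsymbol{\delta}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\leL}{\leq_{\mathsf{L}}}
\newcommand{\conc}{{}^\smallfrown}
\newcommand{\rk}[1]{\|#1\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}{Definition}

\begin{document}

\title{Large reducibilities through generic compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}
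\keywords{Determinacy, Wadge hierarchy, scales, Baire category}
\subjclass[2020]{03E15, 03E60}

\begin{abstract}
We give a short proof of Motto Ros' description, under determinacy, of the
degrees induced by the $\bG$-functions for a tractable pointclass $\bG$. The
recursive construction behind the decomposition of selfdual sets is replaced
by composing a generic sequence from a countable set of reductions.
\end{abstract}

\maketitle

\section{Introduction}

A monoid $\F$ of maps from the Baire space $\RR$ to itself preorders the sets
of reals: $A$ is \emph{reducible} to $B$ when $A=f^{-1}(B)$ for some
$f\in\F$. The equivalence classes are the \emph{$\F$-degrees}, and $A$ is
\emph{selfdual} if it is reducible to its complement. Under determinacy the
degrees are almost wellordered, and the problem is to locate the selfdual
ones. For continuous maps the solution rests on the Steel--Van Wesep theorem
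\cite{VW}. Borel maps were treated by Andretta and Martin \cite{AM}, and many
smaller classes by Motto Ros \cite{MR09}. In \cite[Theorem 3.4]{MR10} Motto
Ros solved the problem for the $\bG$-functions, where $\bG$ is a
\emph{tractable} pointclass such as $\bS^1_{2n+2}$. We give a simpler proof
of that result (Theorem~\ref{main}).

The hard part is to split a selfdual set $A$ into a small number of strictly
simpler pieces. The proof of \cite[Theorem 3.2]{MR10} builds a decreasing
sequence of sets in which $A$ remains indecomposable, a sequence of reductions
into these sets, and an array of ordinals. At stage $n$ it shrinks the current
set for each of $2^{n+1}$ compositions and each position in the composition,
so that the norms of certain scales stabilize. Carroy, Medini and M\"uller
\cite[Section 5]{CMM} give a somewhat simpler version of this kind of
recursion for continuous reductions. Our argument differs in three ways.
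\begin{enumerate}
\item We prove a statement about an arbitrary set $A$ which does not mention
degrees: there is a small partition of $\RR$ none of whose pieces contains the
range of a reduction of $A$ to its complement (Theorem~\ref{noflip}). So no
notion of indecomposability has to be carried from one stage to the next.
\item We do not construct the sequence of maps to be composed. We take it
generic in $H^\omega$, for a countable set $H$ of reductions. Stabilizing one
norm is then a dense open condition, met by appending one map, and the nested
sets and the array of ordinals disappear.
\item This step uses only the Baire property and the limit property of scales.
It needs neither the Coding Lemmas nor specially prepared scales.
\end{enumerate}
The rest follows from a single selection lemma. As in \cite{MR10}, that lemma
needs uniformization, so the pointclasses $\bS^1_{2n+1}$ are covered by the
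decomposition theorem but not by the structure theorem.

One hypothesis deserves comment. The proof in \cite{MR10} uses a universal set
for $\bG$, and thus tacitly assumes that $\bG$ is nonselfdual. We make this
assumption explicit. Proposition~\ref{selfdual} settles the remaining case:
for selfdual $\bG$ the theorem is true exactly when the ordinal $\bd_\bG$ is
regular.

Several ideas below are borrowed. Contradicting the Baire property with
infinite compositions of reductions is the method of Martin and Monk, which
also underlies \cite{VW,AM,MR09}. The use of scales to make such compositions
converge is from \cite{MR10}, where the suggestion is credited to Andretta and
Martin. Lemma~\ref{selection} is the argument of \cite[Lemma 3.3]{MR10}, put
in a form that we can use twice. Coding a set by a pair of Lipschitz
reductions is a standard device; see \cite{St} for this and for a related use
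of Suslin representations.

\section{Basic facts and colourings}

We work in $\ZF+\AD+\DC(\RR)$, identify finite powers of $\RR$ with $\RR$, and
write $\neg A=\RR\setminus A$. Unexplained terminology is that of
\cite{Ke,Mo}. Every subset of a Polish space has the Baire property. We write
$A\leL B$ for reducibility by a Lipschitz map with constant at most $1$.
Wadge's Lemma says that $A\leL B$ or $\neg B\leL A$ for all $A,B$, and the
Martin--Monk theorem says that $\leL$ is well-founded (see \cite{VW}). We fix
a listing $\langle \ell_e\mid e\in\RR\rangle$ of these Lipschitz maps such
that $(e,x)\mapsto\ell_e(x)$ is continuous.

Following \cite{MR10}, a boldface pointclass $\bG\neq\mathcal{P}(\RR)$ is
\emph{existential} if it contains the clopen sets and is closed under
projections, countable unions and countable intersections. It is
\emph{tractable} if in addition it has the uniformization property and one of
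$\bG,\breve{\bG}$ is scaled. From now on $\bG$ is existential,
$\bD=\bG\cap\breve{\bG}$, and $\bd=\bd_\bG$ is the supremum of the lengths of
the $\bD$-prewellorderings of $\RR$. These lengths are exactly the nonzero
ordinals below $\bd$, since one can add a top level to a prewellordering or
merge a final segment into its bottom level. By Wadge's Lemma all members of
$\bG$ are Lipschitz preimages of one set, so they are coded by reals.

Let $\F$ be the set of maps $f\colon\RR\to\RR$ with graph in $\bG$. Closure
under projections shows that the graph of such an $f$ is in $\bD$, and that
$\bG$ and $\bD$ are closed under $f$-preimages. Conversely, a map whose
preimages preserve $\bG$ has its graph in $\bG$, so $\F$ is the set of
$\bG$-functions of \cite{MR10}. It contains the continuous maps and is closed
under composition and under definition by cases on a set in $\bD$.

The symbols $\leq$, $<$, $\equiv$ and the word ``selfdual'', applied to sets
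of reals, refer to $\F$. If $B<A$ then neither $A$ nor $\neg A$ reduces to $B$
(if $\neg A\leq B\leq A$, then $A\equiv\neg A\leq B$). So Wadge's Lemma gives
\begin{equation}\label{lip}
B<A\ \Longrightarrow\ B\leL A\ \text{ and }\ B\leL\neg A .
\end{equation}
Hence $<$ is well-founded. Let $\rk{A}$ be the rank of $A$. By Wadge's Lemma
again, $\rk{B}<\rk{A}$ if and only if $B<A$, and $\rk{B}=\rk{A}$ if and only
if $B\equiv A$ or $B\equiv\neg A$. The sets of rank $0$ are $\emptyset$ and
$\RR$, and the other members of $\bD$ form the selfdual degree of rank $1$. A
degree is \emph{limit} if its rank is a limit ordinal, and its
\emph{cofinality} is that of its rank.

If one of $\bG,\breve{\bG}$ is scaled, then each $P\in\bD$ carries norms
$\varphi_k$ ($k\in\omega$) such that:
\begin{enumerate}[(S1)]
\item each relation $\{(p,q)\in P^2\mid\varphi_k(p)\leq\varphi_k(q)\}$ is in
$\bD$;
\item if $p_n\in P$, $p_n\to p$, and each $\varphi_k$ is eventually constant
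along $(p_n)$, then $p\in P$.
\end{enumerate}
Both are immediate from the definition of a scale, and we use nothing else
about scales.

If $\bG$ is nonselfdual then it has a universal set, by Wadge's Lemma. In that
case we also have Moschovakis' Coding Lemma \cite[7D.5]{Mo}. We state it for
the projection of the choice set associated with a $\bD$-prewellordering of
length $\eta$.

\begin{lemma}[Moschovakis]\label{coding}
Let $\bG$ be nonselfdual, let $\eta<\bd$, and let
$\langle X_\xi\mid\xi<\eta\rangle$ be nonempty sets of reals. Then some
$C\in\bG$ is contained in $\bigcup_{\xi<\eta}X_\xi$ and meets every $X_\xi$.
\end{lemma}

\begin{defin}
A \emph{colouring} is a map $c\colon\RR\to\eta$, where $\eta<\bd$, all of
whose fibres are in $\bD$. A \emph{flip} of $A\subseteq\RR$ is a map $h\in\F$
such that $x\in A\iff h(x)\notin A$ for all $x$.
\end{defin}

Thus a colouring amounts to a $\bD$-partition of $\RR$ of length less than
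$\bd$, with empty pieces allowed. If $c$ is a colouring and $f\in\F$, then
$c\circ f$ is a colouring.

\section{Tractable pointclasses and selfdual sets}

We first observe that countably many colourings are enough to make a map in
$\F$ commute with limits.

\begin{lemma}\label{limit}
Suppose that one of $\bG,\breve{\bG}$ is scaled. For every $f\in\F$ there is a
countable set $\C_f$ of colourings with the following property. If each
$c\in\C_f$ is eventually constant along a sequence $(y_n)$, then $(y_n)$
converges to some $y$, and $f(y_n)\to f(y)$.
\end{lemma}

\begin{proof}
Take norms $\varphi_k$ on the graph of $f$ satisfying (S1) and (S2). By (S1),
comparing the values $\varphi_k(x,f(x))$ gives a $\bD$-prewellordering of
$\RR$, and its rank function $c_k$ is a colouring. Let $\C_f$ consist of the
maps $c_k$, $x\mapsto x(k)$ and $x\mapsto f(x)(k)$, for $k\in\omega$. The last
two families make $(y_n,f(y_n))$ converge, and (S2) puts the limit in the
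graph of $f$.
\end{proof}

\begin{theorem}\label{noflip}
Suppose that one of $\bG,\breve{\bG}$ is scaled. For every $A\subseteq\RR$
there is a colouring $c$ such that $c\circ h$ is nonconstant for every flip
$h$ of $A$.
\end{theorem}

\begin{proof}
Suppose not. Starting from a constant colouring and closing off in $\omega$
steps, we get nonempty countable sets $H$ of flips of $A$ and $\C$ of
colourings such that:
\begin{enumerate}[(a)]
\item $\C_h\subseteq\C$ for all $h\in H$;
\item $c\circ h\in\C$ for all $c\in\C$ and $h\in H$;
\item for each $c\in\C$ there is $h\in H$ such that $c\circ h$ is constant.
\end{enumerate}
Only flips and the prewellorderings of scales are chosen here. They are coded
by reals, so $\DC(\RR)$ suffices.

Give $H$ the discrete topology. Let $Z$ be the set of all
$z=(h_0,h_1,\dotsc)\in H^\omega$ such that for every $c\in\C$ some
$c\circ h_0\circ\dotsb\circ h_n$ is constant. For a fixed $c$ this condition
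is open, and it is dense because, by (b) and (c), any finite sequence can be
made to satisfy it by appending one term. So $Z$ is comeager. Also, by (b),
$h\conc z\in Z$ whenever $z\in Z$ and $h\in H$.

For $z\in Z$, every $c\in\C$ is eventually constant along the sequence
$h_0\circ\dotsb\circ h_n(\vec 0)$, where $\vec 0$ is the zero sequence. By (a)
and Lemma~\ref{limit}, the limit
\[
x(z)=\lim_n\, h_0\circ\dotsb\circ h_n(\vec 0)
\]
exists, and $h(x(z))=x(h\conc z)$ for all $h\in H$. Put
$S=\{z\in Z\mid x(z)\in A\}$. Since each $h\in H$ is a flip,
\[
z\in S\iff h\conc z\notin S\qquad(z\in Z,\ h\in H).
\]

Let $\bN_t$ be the basic open subset of $H^\omega$ given by a finite sequence
$t$. The map $z\mapsto h\conc z$ is a homeomorphism from $\bN_t$ onto
$\bN_{h\conc t}$. So if $S$ is meager in $\bN_{h\conc t}$ then it is comeager
in $\bN_t$, and if it is comeager in $\bN_{h\conc t}$ then it is meager in
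$\bN_t$. By the Baire property, $S$ is meager or comeager in some $\bN_t$.
Deleting the terms of $t$ one at a time, we see that $S$ is meager or comeager
in $H^\omega$. It has the same category in $\bN_{\langle h\rangle}$, for any
$h\in H$, and hence also the opposite category in $H^\omega$. This contradicts
the Baire category theorem.
\end{proof}

The decomposition theorem \cite[Theorem 3.2]{MR10} follows at once.

\begin{corollary}\label{decomp}
Suppose that one of $\bG,\breve{\bG}$ is scaled, and let $A\notin\bD$ be
selfdual. Then there are $\eta<\bd$ and a $\bD$-partition
$\langle D_\xi\mid\xi<\eta\rangle$ of $\RR$ such that $A\cap D_\xi<A$ for all
$\xi<\eta$.
\end{corollary}

\begin{proof}
Let $D$ be a fibre of the colouring given by Theorem~\ref{noflip}. If
$D\subseteq A$, then $A\cap D\in\bD$, so $A\cap D<A$. Otherwise pick
$p\in D\setminus A$, and let $r\in\F$ be the identity on $D$ and constantly
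$p$ off $D$. Then $r$ reduces $A\cap D$ to $A$. If we had $A\leq A\cap D$,
then by selfduality some $g\in\F$ would reduce $\neg A$ to $A\cap D$. But then
$r\circ g$ would be a flip of $A$ with range in $D$, which is impossible.
\end{proof}

The Coding Lemma and uniformization enter only through the next lemma.

\begin{lemma}\label{selection}
Let $\bG$ be nonselfdual and have the uniformization property. Let $\eta<\bd$,
let $\langle D_\xi\mid\xi<\eta\rangle$ be a $\bD$-partition of $\RR$, and let
$\langle\X_\xi\mid\xi<\eta\rangle$ be nonempty subsets of $\F$. Then there is
$f\in\F$ such that $f(x)\in\{g(x)\mid g\in\X_\xi\}$ whenever $x\in D_\xi$.
\end{lemma}

\begin{proof}
Let $U\in\bG$ be universal for the $\bG$-subsets of $\RR^2$. Let $X_\xi$ be
the nonempty set of all $e$ such that $U_e$ is the graph of
$g\restriction D_\xi$ for some $g\in\X_\xi$, and take $C$ as in
Lemma~\ref{coding}. The relation $\bigcup_{e\in C}U_e$ is in $\bG$ and has
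domain $\RR$. Any uniformization of it in $\bG$ is the graph of a map $f$ as
required.
\end{proof}

\begin{theorem}[Motto Ros]\label{main}
Let $\bG$ be a nonselfdual tractable pointclass.
\begin{enumerate}[i)]
\item A limit degree of cofinality less than $\bd$ is selfdual.
\item If $\eta<\bd$, $\langle D_\xi\mid\xi<\eta\rangle$ is a $\bD$-partition
of $\RR$, and $A\cap D_\xi\leq B$ for all $\xi<\eta$, then $A\leq B$.
\item A limit degree of cofinality at least $\bd$ is nonselfdual.
\item A degree immediately above a selfdual degree is nonselfdual.
\end{enumerate}
\end{theorem}

\begin{proof}
For \textit{i)}, let $\langle\alpha_\xi\mid\xi<\eta\rangle$ be cofinal in the
limit ordinal $\rk{A}$, with $\eta<\bd$. Let $\rho$ be the rank function of a
$\bD$-prewellordering of $\RR$ of length $\eta$. By \eqref{lip}, each set
\[
Y_\xi=\{(e,e')\mid \ell_e^{-1}(A)=\ell_{e'}^{-1}(\neg A),
\text{ and this set has rank }\alpha_\xi\}
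\]
is nonempty. Apply Lemma~\ref{selection} to the fibres of $\rho$, with
$\X_\xi$ the set of constant maps with value in $Y_\xi$. We get $u,v\in\F$
such that $(u(w),v(w))\in Y_{\rho(w)}$ for all $w$. The set
\[
B=\{(w,x)\mid\ell_{u(w)}(x)\in A\}=\{(w,x)\mid\ell_{v(w)}(x)\in\neg A\}
\]
reduces to both $A$ and $\neg A$. It has sections of every rank $\alpha_\xi$,
so $B<A$ is impossible. Hence $A\leq B\leq\neg A$.

For \textit{ii)}, apply Lemma~\ref{selection} with $\X_\xi$ the set of
reductions of $A\cap D_\xi$ to $B$. The resulting map reduces $A$ to $B$.

For \textit{iii)} and \textit{iv)}, let $A$ belong to the degree in question,
and suppose that $A$ is selfdual. In both cases $\rk{A}>1$, so $A\notin\bD$
and Corollary~\ref{decomp} splits $A$ into fewer than $\bd$ pieces of smaller
rank. In case \textit{iii)} their ranks are bounded below the limit ordinal
$\rk{A}$, so all the pieces reduce to one set $B<A$. In case \textit{iv)} they
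all reduce to any set $B$ in the selfdual degree just below $A$. In either
case \textit{ii)} gives $A\leq B<A$, a contradiction.
\end{proof}

For every monoid which contains the maps $\ell_e$ and is a surjective image of
$\RR$, the hierarchy has length $\Theta$ and each nonselfdual pair is followed
by a selfdual degree \cite[Theorem 3.1]{MR09}. So Theorem~\ref{main}
determines all the levels:
\[
\begin{array}{ccccccccccc}
\bullet&&\bullet&&&&\bullet&&\bullet&&\\
&\bullet&&\bullet&\cdots&\bullet&&\cdots&&\bullet&\cdots\\
\bullet&&\bullet&&&&\bullet&&\bullet&&\\
&&&&&\scriptstyle\mathrm{cof}<\bd&&&\scriptstyle\mathrm{cof}\geq\bd&&
\end{array}
\]

We end with the selfdual pointclasses, which the definition of tractability
does not exclude.

\begin{proposition}\label{selfdual}
Let $\bG$ be a selfdual tractable pointclass. If $\bd$ is regular, then all
four conclusions of Theorem~\ref{main} hold. If $\bd$ is singular, then
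\textit{iv)} fails.
\end{proposition}

\begin{proof}
We use two standard facts about a selfdual existential $\bG$. Its members are
exactly the sets of Wadge rank less than $\bd$ \cite[Section 2.3]{KSS}. Also,
each $E\in\bG$ lies, together with its complement, in a nonselfdual
existential pointclass $\bS^1_1(E)\subseteq\bG$ \cite[Section 7D]{Mo}.

Nonselfduality was used only in Lemma~\ref{selection}, for the universal set
and the Coding Lemma. Both can be taken from $\bS^1_1(E)$, provided that $E$
is Wadge above a prewellordering of length $\eta$ and, for each $\xi$, above
the graph of some $g\restriction D_\xi$ with $g\in\X_\xi$. If $\bd$ is
regular, the least Wadge ranks of these graphs are bounded below $\bd$, so
such an $E$ exists.

Now let $\bd$ be singular and let $A$ have Wadge rank $\bd$. Repeat the proof
of \textit{i)} with Wadge ranks $\alpha_\xi$ cofinal in $\bd$. The graphs
involved have the form $\rho^{-1}(\xi)\times\{y\}$, so the prewellordering
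itself can serve as $E$. We obtain a set $B\notin\bG$ which reduces to both
$A$ and $\neg A$. One of $A,\neg A$ is Wadge reducible to $B$, so $A$ is
selfdual. By \eqref{lip}, every set strictly below $A$ has smaller Wadge rank,
and so lies in $\bG=\bD$. Thus the degree of $A$ is immediately above the
selfdual degree of rank $1$.
\end{proof}

The singular case occurs for the $\sigma$-projective sets, which are among the
tractable pointclasses listed in \cite{MR10}: there $\bd>\omega_1$ has
cofinality $\omega_1$.

\end{document}
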